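\documentclass[a4paper,11pt,leqno]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\title{An elementary proof of Toinet's presentation of the vertex-conjugating automorphism group of a right-angled Artin group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Toinet found a finite presentation for the group $H$ of automorphisms of a right-angled Artin group that preserve the conjugacy class of every generator. We give a short, self-contained proof of his theorem, by induction on the total length of the conjugating words. The same induction proves Laurence's theorem that partial conjugations generate $H$.
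\end{abstract}

\section{Introduction}

A finite simplicial graph $\Gamma$ with vertex set $\mathcal V$ determines the \textit{right-angled Artin group}
\[
G=G_\Gamma=\langle\,\mathcal V\mid uv=vu \text{ whenever $u$ and $v$ are adjacent}\,\rangle .
\]
Generators for $Aut(G)$ were proposed by Servatius \cite{S} and shown to suffice by Laurence \cite{L}. Day \cite{D} then obtained defining relations, by extending Whitehead's peak reduction from free groups to $G$. This note concerns the following subgroup.

\begin{definition}
The group $H$ of vertex-conjugating automorphisms consists of all $\varphi\in Aut(G)$ that preserve the conjugacy class of every vertex.
\end{definition}

Laurence \cite{L} proved that $H$ is generated by the set $S$ of partial conjugations. For free groups, $H$ was presented by McCool \cite{M}, and the analogous group for right-angled Coxeter groups was presented by M\"uhlherr \cite{Mu}. For arbitrary $\Gamma$, Toinet \cite{T} wrote down a finite set $R$ of relations, recalled in Section 3, and proved the following.

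\begin{theorem}[Toinet]\label{main}
For every finite simplicial graph $\Gamma$, the natural map $\langle S\mid R\rangle\to H$ is an isomorphism.
\end{theorem}

Toinet realizes $H$ as the fundamental group of a finite 2-complex. His argument takes generation from \cite{L}, uses the centralizer theorem of \cite{S}, and requires an inspection of the proof of Day's peak-lowering lemma, to see which relations it uses. Koban and Piggott \cite{KP} restated the presentation with fewer generators, starting from Toinet's theorem. Contractible complexes for $H/Inn(G)$ are now also available \cite{AM,C}, but their contractibility is a much longer story, which in \cite{AM} again rests on results of Day.

The proof below quotes no theorem about $G$ or its automorphisms, not even the normal form for words. We write $\varphi(u)=g_uug_u^{-1}$ and count, with signs, how often $\varphi(x)$ occurs along $g_u$. If the count is positive, composing $\varphi$ on the right with a partial conjugation by $x$ just deletes a letter from $g_u$. The main observation is that, if for each $x$ we make this deletion for all such $u$ at once, then the resulting partial conjugations \emph{commute with one another} in $\langle S\mid R\rangle$ (Lemma \ref{square}). This takes the place of the Whitehead length inequalities and their case analysis.

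Several ingredients are classical. The count is the reflection cocycle of Coxeter theory, in the form given by Dyer \cite{Dy} for a class of groups that includes $G$ (see also \cite{PS}). Proving generation by shortening conjugators is Laurence's approach, and Lemma \ref{pingpong} is a ping-pong argument of the kind that Genevois and Martin \cite{GM} carry out with hyperplanes, to prove generation for graph products. The final induction follows the pattern of Newman's diamond lemma \cite{N}, as peak reduction also does.

\section{Preliminaries}

The elements of $L=\mathcal V\cup\mathcal V^{-1}$ are called \textit{letters}. We write $v(x)$ for the vertex underlying a letter $x$, and call two letters \textit{adjacent} if their vertices are joined by an edge. Let $\Gamma_x=\Gamma\setminus st(v(x))$ be the full subgraph on the vertices that are neither equal nor adjacent to $v(x)$. We identify full subgraphs with their vertex sets. Thus, for $x,y\in L$, either $y=x^{\pm1}$, or $x$ and $y$ are adjacent, or $v(y)\in\Gamma_x$ (equivalently, $v(x)\in\Gamma_y$). Abelianizing shows that distinct letters are never conjugate.

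\medskip

Let $T\subset G$ be the set of conjugates of letters. The \textit{sequence} of a word $w=a_1\cdots a_n$ in $L$ is
\[
t_i=(a_1\cdots a_{i-1})\,a_i\,(a_1\cdots a_{i-1})^{-1}\in T\qquad(1\le i\le n).
\]

\begin{remark}\label{delete}
Deleting $a_j$ from $w$ gives a word for $t_j^{-1}w$. Hence, if $i<j$, deleting both $a_i$ and $a_j$ gives a word for $t_i^{-1}t_j^{-1}w$.
\end{remark}

For $t\in T$, put
\[
h_t(w)=\#\{i\mid t_i=t\}-\#\{i\mid t_i=t^{-1}\}.
\]
Inserting $aa^{-1}$ in $w$ inserts two mutually inverse terms in its sequence, and exchanging two consecutive commuting letters exchanges two terms. So $h_t$ is a well-defined function $G\to\mathbb Z$. Directly from the definition, $h_{t^{-1}}=-h_t$, and for $g,g'\in G$ and $a\in L$,
\begin{gather}
h_t(gg')=h_t(g)+h_{g^{-1}tg}(g'),\label{cocycle}\\
h_t(ga)=h_t(g)+\delta_t(gag^{-1}),\label{right}
\end{gather}
where $\delta_t(t^{\pm1})=\pm1$ and $\delta_t$ vanishes elsewhere. Moreover,
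\begin{equation}\label{left}
h_t(sg)=h_t(g)+\delta_t(s)\qquad\text{if $s\in T$ commutes with $t$.}
\end{equation}
Indeed, $h_t(sg)-h_t(g)$ is independent of $g$ by \eqref{cocycle}. To evaluate it, choose $g$ with $sg=ga$ for a letter $a$, and apply \eqref{right}.

\begin{lemma}\label{constant}
Let $x\in L$, let $u,u'\in\Gamma_x$ (possibly equal), and let $g,g'\in G$. If $gug^{-1}$ commutes with $g'u'g'^{-1}$, then $h_t(g)=h_t(g')$ for every conjugate $t$ of $x$.
\end{lemma}

\begin{proof}
Let $K$ be the set of $f\in G$ such that $h_t(f)=0$ for all conjugates $t$ of $x$. It contains the vertices of $\Gamma_x$. We claim that
\[
z\in\Gamma_x\ \text{ and }\ fzf^{-1}\in K\quad\Longrightarrow\quad f\in K.
\]
Put $s=fzf^{-1}$. For every conjugate $t$ of $x$, \eqref{cocycle} gives
\[
h_t(f)=h_t(fz)=h_t(sf)=h_{s^{-1}ts}(f).
\]
No power $s^k$ with $k\neq0$ commutes with $t$. To see this, map $G$ to the integer Heisenberg group by sending $z$ and $x$ to its two standard generators and the remaining vertices to $1$. Then $[s^k,t]$ has the same image as $[z,x]^k$, and this image is non-trivial. So the elements $s^{-k}ts^k$ are pairwise distinct. The function $t\mapsto h_t(f)$ is constant on them and has finite support, hence $h_t(f)=0$. This proves the claim.

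Now let $f=g^{-1}g'$ and $r=fu'f^{-1}$. By hypothesis $rur^{-1}=u\in K$. The claim gives first $r\in K$, and then $f\in K$. Therefore $h_t(g')=h_t(gf)=h_t(g)$ by \eqref{cocycle}.
\end{proof}

Let $\varphi\in H$. A \textit{$\varphi$-conjugator} of a letter $y$ is an element $g$ with $\varphi(y)=gyg^{-1}$; this notion depends only on $v(y)$. For $x,y\in L$ with $v(y)\in\Gamma_x$, put
\[
m_\varphi(x,y)=h_{\varphi(x)}(g),\qquad\text{where $g$ is a $\varphi$-conjugator of $y$.}
\]
Lemma \ref{constant} with $u=u'$ shows that the choice of $g$ does not matter. With $u$ and $u'$ adjacent, it shows that $m_\varphi(x,\cdot)$ is constant on each connected component of $\Gamma_x$. Note that $m_\varphi(x^{-1},y)=-m_\varphi(x,y)$.

\begin{lemma}\label{cross}
Let $\varphi\in H$, and let $x,y\in L$ with $v(y)\in\Gamma_x$. Every $g\in G$ satisfies
\[
h_{\varphi(x)}(g)=m_\varphi(x,y)\qquad\text{or}\qquad h_{\varphi(y)}(g)=m_\varphi(y,x).
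\]
\end{lemma}

\begin{proof}
By definition, the statement holds for the $\varphi$-conjugators of $x$ and of $y$. It is therefore enough to pass from $g$ to $ga$, for $a\in L$. If $gag^{-1}$ is one of $\varphi(x)^{\pm1}$, $\varphi(y)^{\pm1}$, then $a$ is the corresponding letter $x^{\pm1}$ or $y^{\pm1}$, and $ga$ is a $\varphi$-conjugator of $x$ or of $y$. Otherwise, by \eqref{right}, neither function changes from $g$ to $ga$.
\end{proof}

\begin{lemma}\label{pingpong}
If $\varphi\in H$ and $m_\varphi$ is identically zero, then $\varphi=\mathrm{id}$.
\end{lemma}

\begin{proof}
We show, by induction on length, that $h_{\varphi(x)}(\varphi(w))>0$ whenever $w$ is a shortest word for some element and begins with the letter $x$. Write $w=xw'w''$, where $w'$ consists of letters adjacent to $x$ and is as long as possible. By \eqref{left},
\[
h_{\varphi(x)}(\varphi(w))=1+h_{\varphi(x)}(\varphi(w'')),
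\]
so we need the last term to be non-negative. This is clear if $w''$ is empty. Otherwise $w''$ begins with a letter $y$, and $h_{\varphi(y)}(\varphi(w''))>0$ by induction. If $y=x$, we are done. Minimality of $w$ excludes $y=x^{-1}$. In the remaining case $v(y)\in\Gamma_x$, and Lemma \ref{cross} gives $h_{\varphi(x)}(\varphi(w''))=0$.

Given a vertex $u$, apply this to a shortest word for $\varphi^{-1}(u)$. We get a letter $x$ with $h_{\varphi(x)}(u)>0$, which means that $\varphi(x)=u$. Then $x$ is conjugate to $u$, so $x=u$ and $\varphi(u)=u$.
\end{proof}

\section{Proof of the main theorem}

Given $x\in L$ and a union $Y$ of connected components of $\Gamma_x$, the \textit{partial conjugation} $c_{x,Y}\in H$ is defined on vertices by $u\mapsto x^{-1}ux$ for $u\in Y$, and $u\mapsto u$ for $u\notin Y$. The set $S$ consists of the $c_{x,Y}$ with $Y\neq\emptyset$, and $c_{x,\emptyset}$ stands for $1$. We write $\omega_x=c_{x,\Gamma_x}$; this is the inner automorphism $g\mapsto x^{-1}gx$. Here is the explicit form of Theorem \ref{main}.

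\begin{theorem}\label{explicit}
The set $S$ generates $H$, and the following is a set $R$ of defining relations:
\begin{enumerate}
\item[\rm(R1)] $c_{x,Y}^{-1}=c_{x^{-1},Y}$;
\item[\rm(R2)] $c_{x,Y}c_{x,Z}=c_{x,Y\cup Z}$, when $Y\cap Z=\emptyset$;
\item[\rm(R3)] $c_{x,Y}c_{y,Z}=c_{y,Z}c_{x,Y}$, when $x\neq y^{\pm1}$, $v(x)\notin Z$, $v(y)\notin Y$, and in addition $Y\cap Z=\emptyset$ or $x$ is adjacent to $y$;
\item[\rm(R4)] $\omega_yc_{x,Y}\omega_y^{-1}=c_{x,Y}$, when $x\neq y^{\pm1}$ and $v(y)\notin Y$.
\end{enumerate}
\end{theorem}

These relations hold in $H$. For (R1) and (R2), this is because $x$ is fixed, and for (R4), because $c_{x,Y}$ fixes $y$. In (R3) both factors fix $x$ and $y$, so the two sides agree outside $Y\cap Z$, and on $Y\cap Z$ they conjugate by $xy$ and by $yx$. We thus have a homomorphism
\[
\pi\colon P=\langle S\mid R\rangle\longrightarrow H .
\]
For $\varphi\in H$ and $p\in P$, we abbreviate $\varphi\circ\pi(p)$ to $\varphi p$.

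Let $\ell_u(\varphi)$ be the least length of a word representing a $\varphi$-conjugator of the vertex $u$. The \textit{length} of $\varphi$ is $\ell(\varphi)=\sum_{u\in\mathcal V}\ell_u(\varphi)$. For $x\in L$, put
\[
Y_x(\varphi)=\{u\in\Gamma_x\mid m_\varphi(x,u)>0\}.
\]
This is a union of components of $\Gamma_x$. When $\varphi$ is understood, we write $d_x=c_{x,Y_x(\varphi)}\in P$.

\begin{lemma}\label{down}
Let $\varphi\in H$ and $c=c_{x,Y}\in S$.
\begin{enumerate}
\item[\rm(a)] $m_{\varphi c}(x,u)=m_\varphi(x,u)-1$ for all $u\in Y$.
\item[\rm(b)] If $Y\subset Y_x(\varphi)$, then $\ell_u(\varphi c)<\ell_u(\varphi)$ for all $u\in Y$, and $\ell(\varphi c)<\ell(\varphi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $t=\varphi(x)=\varphi c(x)$. Let $u\in Y$, and let $w$ be a word of length $\ell_u(\varphi)$ for a $\varphi$-conjugator of $u$. Then $t^{-1}w$ is a $\varphi c$-conjugator of $u$, and (a) follows from \eqref{left}. If $h_t(w)>0$, then $t$ occurs in the sequence of $w$, so $t^{-1}w$ is represented by a shorter word (Remark \ref{delete}). As $\varphi c$ and $\varphi$ agree on the vertices outside $Y$, this gives (b).
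\end{proof}

\begin{lemma}\label{square}
Let $\varphi\in H$, and let $x\neq y$ be letters such that $Y=Y_x(\varphi)$ and $Z=Y_y(\varphi)$ are non-empty. Then $d_xd_y=d_yd_x$ in $P$, and $\ell(\varphi d_xd_y)<\ell(\varphi)$.
\end{lemma}

\begin{proof}
If $y=x^{-1}$, then $Y\cap Z=\emptyset$, and $d_x$, $d_y$ commute by (R1) and (R2). If $x$ and $y$ are adjacent, they commute by (R3). Suppose that $v(y)\in\Gamma_x$. By Lemma \ref{cross} with $g=1$, and by symmetry, we may assume that $m_\varphi(y,x)=0$. In particular $v(x)\notin Z$. For $u\in Z\cap\Gamma_x$ we have $m_\varphi(y,u)>0$, so Lemma \ref{cross}, applied to a $\varphi$-conjugator of $u$, gives $m_\varphi(x,u)=m_\varphi(x,y)$. This leaves two possibilities.
\begin{description}
\item[Disjoint case:] $v(y)\notin Y$ and $Y\cap Z=\emptyset$. Then $d_x$ and $d_y$ commute by (R3).
\item[Nested case:] $v(y)\in Y$ and $Z\cap\Gamma_x\subset Y$. Then $d_y$ commutes with $c=c_{x,\Gamma_x\setminus Y}$ by (R3), and with $\omega_x$ by (R4). Since $\omega_x=d_xc$ by (R2), it commutes with $d_x$.
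\end{description}

Now put $\psi=\varphi d_xd_y=\varphi d_yd_x$. It agrees with $\varphi d_x$ on the vertices outside $Z$, and with $\varphi d_y$ on those outside $Y$. By Lemma \ref{down}(b), it remains to show that $\ell_u(\psi)<\ell_u(\varphi)$ for $u\in Y\cap Z$. Such a vertex exists only in the adjacent and nested cases. In both, $d_x$ sends $y$ to $x^{-1}yx$, so $d_xd_y$ sends $u$ to $x^{-1}y^{-1}uyx$. Let $w=a_1\cdots a_n$ be a word for a $\varphi$-conjugator of $u$, with $n=\ell_u(\varphi)$. Then
\[
g=\varphi(x)^{-1}\varphi(y)^{-1}w
\]
is a $\psi$-conjugator of $u$. Since $u\in Y\cap Z$, the sequence of $w$ has terms $t_i=\varphi(x)$ and $t_j=\varphi(y)$, with $i\neq j$. In the adjacent case these two terms commute. In the nested case we can choose $i<j$: the prefix $a_1\cdots a_{j-1}$ is a $\varphi$-conjugator of $y$, so $h_{\varphi(x)}$ takes the value $m_\varphi(x,y)>0$ on it. Either way, Remark \ref{delete} shows that deleting $a_i$ and $a_j$ from $w$ gives a word for $g$.
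\end{proof}

\begin{proof}[Proof of Theorem \ref{explicit}]
We construct an inverse $\sigma\colon H\to P$ of $\pi$. Put $\sigma(\mathrm{id})=1$. If $\varphi\neq\mathrm{id}$, then by Lemma \ref{pingpong} some $m_\varphi(x,u)$ is non-zero, and it is positive after replacing $x$ by $x^{-1}$ if necessary. So we can choose a letter $x=x_\varphi$ with $Y_x(\varphi)\neq\emptyset$, and put
\[
\sigma(\varphi)=\sigma(\varphi d_x)\,d_x^{-1}.
\]
This recursion terminates by Lemma \ref{down}(b), and it gives $\pi\sigma(\varphi)=\varphi$. Hence $\pi$ is onto. We shall prove that
\begin{equation}\label{goal}
\sigma(\varphi c)=\sigma(\varphi)\,c\qquad\text{for all $\varphi\in H$ and all $c=c_{y,Y}$.}
\end{equation}
By (R1) every $p\in P$ is a product of elements of $S$, so \eqref{goal} yields $\sigma\pi(p)=p$, and the theorem follows.

Let $n\geq0$, and assume inductively that \eqref{goal} holds whenever $\varphi$ and $\varphi c$ both have length less than $n$. We prove it when both have length at most $n$. It is trivial for $Y=\emptyset$, so let $Y\neq\emptyset$.

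\medskip

\textit{Step 1: $Y=Y_y(\varphi)$.} Here $c=d_y$, and $\varphi\neq\mathrm{id}$ since $m_{\mathrm{id}}=0$. Let $x=x_\varphi$. If $y=x$, then \eqref{goal} is the definition of $\sigma$. Otherwise $\varphi d_x$, $\varphi d_y$ and $\varphi d_xd_y=\varphi d_yd_x$ have length less than $n$, by Lemmas \ref{down} and \ref{square}. The induction hypothesis and Lemma \ref{square} give
\[
\sigma(\varphi d_y)\,d_x=\sigma(\varphi d_xd_y)=\sigma(\varphi d_x)\,d_y=\sigma(\varphi)\,d_xd_y=\sigma(\varphi)\,d_yd_x,
\]
and we cancel $d_x$.

\medskip

\textit{Step 2: $Y\subset Y_y(\varphi)$.} By (R2), $d_y=cc'$ with $c'=c_{y,Y_y(\varphi)\setminus Y}$. Both $\varphi c$ and $\varphi d_y$ have length less than $n$, by Lemma \ref{down}(b). The induction hypothesis and Step 1 give $\sigma(\varphi c)\,c'=\sigma(\varphi d_y)=\sigma(\varphi)\,cc'$, and we cancel $c'$.

\medskip

\textit{Step 3: $Y$ arbitrary.} Put $\psi=\varphi c$, $A=Y\cap Y_y(\varphi)$ and $B=Y\setminus A$. By Lemma \ref{down}(a), $m_\psi(y,u)<0$ for $u\in B$, that is, $B\subset Y_{y^{-1}}(\psi)$. So Step 2 applies to $\varphi$ and $c_1=c_{y,A}$, and also to $\psi$ and $c_2=c_{y^{-1},B}$. By (R1) and (R2), $c=c_1c_2^{-1}$. Hence
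\[
\sigma(\psi)\,c_2=\sigma(\psi c_2)=\sigma(\varphi c_1)=\sigma(\varphi)\,c_1,
\]
which is \eqref{goal}.
\end{proof}

\begin{remark}
Although the proof does not need it, the cases of Lemma \ref{square} have a geometric meaning. The set $\{g\mid h_{\varphi(x)}(g)>0\}$ is a half-space in the universal cover of the Salvetti complex of $G$, and it does not contain $1$. Two such half-spaces are transverse, disjoint or nested. For $x\neq y^{\pm1}$, the first two positions account for the two alternatives in (R3), and the third accounts for (R4).
\end{remark}

\end{document}
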